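\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Near-Stable Networks of Constant Cost in Multicast Cost Sharing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicast games with fair cost sharing. Here $n$ players connect to a common root in an undirected graph and split the cost of each edge equally among its users. The best published upper bound on their price of stability is $O(\log\log n)$.

Our main result is that an arbitrarily small tolerance removes the dependence on $n$. For every $\varepsilon\in(0,1]$, every such game has a $(1+\varepsilon)$-approximate Nash equilibrium that costs at most $\ln(1/\varepsilon)+20$ times the optimum. The equilibrium minimizes an explicit \emph{bounded} replacement for Rosenthal's potential. The same method settles the other end of the trade-off between stability and cost. For large $\alpha$, the cheapest $\alpha$-approximate equilibrium has worst-case cost ratio $1+e^{-\alpha+O(\log\alpha)}$. Finally, some network of at most three times the optimum cost is stable up to a factor $O(\log k)$ against all coalitions of at most $k$ players.
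\end{abstract}

\section{Introduction}

How much does it cost to make a jointly built network stable? The answer depends on how the cost is shared. In a single source connection game, every player needs a path from his terminal to a common root in a graph with edge costs. Under \emph{arbitrary sharing} the players choose their payment for each edge, and some Nash equilibrium (NE) buys a minimum Steiner tree~\cite{ADTW}. Hoefer~\cite{Hoefer} extends this picture to coalitions. He shows that every strong equilibrium buys an optimum, and he relates the existence of such equilibria to the core and to linear programming. As they may fail to exist, he turns to \emph{$(\alpha,\beta)$-equilibria}, which are stable up to a factor $\alpha$ and optimal up to a factor $\beta$. He also points to the main alternative model, in which a fixed rule determines the shares. We study $(\alpha,\beta)$-equilibria under the standard such rule, \emph{fair} or \emph{Shapley} sharing. The resulting games are called \emph{multicast games}.

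Under fair sharing a NE always exists, and the question is how cheap it can be. Anshelevich et al.~\cite{ADKTWR} use Rosenthal's potential~\cite{Rosenthal} to bound the \emph{price of stability}, the cost ratio of the best NE to the optimum, by the harmonic number $H_n$. This is tight in directed graphs, and the undirected case became a central problem of the area. For broadcast games, in which every vertex is a terminal, a series of papers led to a constant bound~\cite{Fiat,LeeLigett,BFM}. It extends to graphs without adjacent non-terminals~\cite{FHP}. For general multicast games, Li~\cite{Li} proved $O(\log n/\log\log n)$, and Mamageishvili~\cite{Mama} recently obtained $2\ln H_n+13$. Bil\`o et al.~\cite{BCFM} gave a lower bound of $1.862$. Minimizing Rosenthal's potential cannot yield a constant, since its minimizers can be more expensive than the optimum by a factor $\Omega(\sqrt{\log\log n})$~\cite{KM}.

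It is natural to allow players who ignore very small relative gains. Such approximate equilibria have been studied by modifying the potential, e.g., for weighted network design~\cite{CR} and for congestion games~\cite{CKS}. In directed graphs they do not help. If the private edges in the example of~\cite{ADKTWR} are scaled by $1/(2\alpha)$, then every $\alpha$-approximate NE still costs $\Omega(\log n/\alpha)$ times the optimum. For general undirected multicast games we know of no published bound that is independent of $n$.

In Section~\ref{sec:flows} we derive a family of inequalities for the minimizers of an arbitrary concave potential. They use that the graph is undirected and that all players have the same root. Section~\ref{sec:main} contains our main result. For every $\varepsilon\in(0,1]$, every multicast game has a $(1+\varepsilon,\ \ln(1/\varepsilon)+20)$-NE. Thus the price of stability is constant at every fixed tolerance, with no restriction on the graph. In Section~\ref{sec:ext} we first show that a $(\ln(1/\eta)+15,\ 1+\eta)$-NE always exists, and that the leading term $\ln(1/\eta)$ is best possible. We then treat coalitions. Section~\ref{sec:concl} lists what remains open.

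Our main conceptual contribution is a way to certify stability with a potential that does \emph{not} track the costs of the players. Rosenthal's potential charges $H_\ell$ for an edge with $\ell$ users, and its growth is the source of the logarithms above. We charge roughly $(1-\ell^{-\delta})/\delta$, which is bounded. A player on a crowded edge then hardly affects the potential. However, any number of other players can follow his deviation, by walking backwards along his old path. If the number of followers is drawn from a suitable heavy-tailed distribution, then the \emph{expected} change of the potential reproduces the fair share of every edge up to a factor $1+O(\delta)$. Coordinated moves along a path also appear in the homogenization and absorption arguments of~\cite{Fiat,LeeLigett,BFM,FHP}. The bounded potential and the averaging are new to our knowledge. To improve the resulting cost bound from $O(1/\varepsilon)$ to $O(\log(1/\varepsilon))$ we adapt the block rerouting of~\cite{Mama}.

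\subsection{Preliminaries}

A \emph{multicast game} consists of a connected undirected graph $G=(V,E)$ with edge costs $c(e)\ge0$, a root $r\in V$, and $n$ players. Player $i$ has a terminal $t_i\in V$, and several players may have the same terminal. A strategy $s_i$ is a simple path from $t_i$ to $r$. In a state $s=(s_1,\dots,s_n)$ the \emph{load} $n_e$ is the number of paths that contain $e$. The cost of player $i$ is
\[
c_i(s)=\sum_{e\in s_i}\frac{c(e)}{n_e}.
\]
The social cost $c(s)$ is the total cost of all edges with $n_e\ge1$. Its minimum $\OPT$ is the cost of a minimum Steiner tree for the terminals and $r$.

A state $s$ is an \emph{$\alpha$-approximate NE} if $c_i(s)\le\alpha\cdot c_i(s_i',s_{-i})$ for every player $i$ and every strategy $s_i'$. It is an \emph{$(\alpha,\beta)$-NE} if in addition $c(s)\le\beta\cdot\OPT$.

A \emph{weight function} is a non-decreasing concave function $g$ on the non-negative integers with $g(0)=0$. We extend it to the non-negative reals by linear interpolation. It is subadditive, and it defines the potential
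\[
\Phi_g(s)=\sum_{e\in E}c(e)\,g(n_e).
\]
Rosenthal's potential is the case $g(\ell)=H_\ell=1+\frac12+\dots+\frac1\ell$. We write $\one[\cdot]$ for the indicator of a condition.

\section{Potentials and Flows}
\label{sec:flows}

A \emph{flow} $f$ assigns to every edge a direction and a non-negative integer $|f(e)|$. At each vertex $v\ne r$ its net outflow must equal the number of players with terminal $v$. We set $\Phi_g(f)=\sum_e c(e)g(|f(e)|)$. If every player follows a walk from his terminal to $r$, then cancelling opposite traversals yields a flow, the \emph{net flow} of the walks.

\begin{lemma}\label{lem:exist}
For every weight function $g$ there is a state $s$ in which no edge is traversed in both directions, and for which $\Phi_g(s)\le\Phi_g(f)$ for every flow $f$.
\end{lemma}

\begin{proof}
Every flow $f$ decomposes into cycles and into one simple path to $r$ for each player, all of which follow the directions of $f$. Discarding the cycles gives a state with loads at most $|f(e)|$, in which no edge is traversed in both directions. Apply this to the net flow of a state that minimizes $\Phi_g$. The resulting state $s$ is again a minimizer. For any flow $f$, the decomposition gives a state $s'$ with $\Phi_g(s)\le\Phi_g(s')\le\Phi_g(f)$.
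\end{proof}

We call such a state \emph{$g$-optimal}. It minimizes $\Phi_g$ among all states, and even among all collections of walks when loads are counted with multiplicity.

A \emph{detour} of a state is a pair $(P,Q)$, where $P$ is a subpath of the strategy of some player and $Q$ is a simple path with the same endpoints that has no edge in common with $P$.

\begin{lemma}\label{lem:push}
Let $s$ be $g$-optimal and let $(P,Q)$ be a detour. For every integer $x\ge1$,
\[
\sum_{e\in P}c(e)\bigl(g(n_e)-g(|n_e-x|)\bigr)\ \le\ \sum_{e\in Q}c(e)\bigl(g(n_e+x)-g(n_e)\bigr).
\]
\end{lemma}

\begin{proof}
Direct $P$ as its player traverses it, and direct $Q$ from the first to the last vertex of $P$. No edge is used in both directions, so the net flow of $s$ has absolute value $n_e$ on every edge, and on $P$ it follows the direction of $P$. Subtract $x$ units along $P$ and add $x$ units along $Q$. The result is a flow $f$. It has $|f(e)|=|n_e-x|$ on $P$, $|f(e)|\le n_e+x$ on $Q$, and $|f(e)|=n_e$ elsewhere. Now use $\Phi_g(s)\le\Phi_g(f)$.
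\end{proof}

Note that $x$ may exceed $n_e$. In this case the flow on $e$ is reversed, which is where we need an undirected graph. The next lemma reduces arbitrary deviations to detours.

\begin{lemma}\label{lem:detours}
Let $s$ be a state and $s_i'$ a strategy of player $i$. There are detours $(P_1,Q_1),\dots,(P_m,Q_m)$ with the following properties. The $Q_j$ are pairwise edge-disjoint and consist of edges of $s_i'\setminus s_i$. The $P_j$ are subpaths of $s_i$ that cover $s_i\setminus s_i'$, and no edge lies in more than two of them.

In particular, if $\alpha\ge1$ and every detour satisfies
\begin{equation}\label{eq:detour}
\sum_{e\in P}\frac{c(e)}{n_e}\le\alpha\sum_{e\in Q}\frac{c(e)}{n_e+1},
\end{equation}
then $s$ is an $\alpha$-approximate NE.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_p$ be the vertices of $s_i$ in order. Cut $s_i'$ at every vertex that lies on $s_i$. Each piece is either an edge of $s_i$, or it has no edge of $s_i$ and forms a detour with the subpath of $s_i$ between its ends.

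As $s_i'$ leads from $v_0$ to $v_p$, for every $a<p$ some piece has one end in $\{v_0,\dots,v_a\}$ and the other in $\{v_{a+1},\dots,v_p\}$. If the edge of $s_i$ from $v_a$ to $v_{a+1}$ is not in $s_i'$, then the detour of this piece covers it. Keep an inclusion-minimal family of detours that covers $s_i\setminus s_i'$. Among three subpaths with a common edge, one is contained in the union of the other two. Hence no edge is covered three times.

When player $i$ deviates to $s_i'$, he pays $c(e)/n_e$ on $s_i'\cap s_i$ and $c(e)/(n_e+1)$ on $s_i'\setminus s_i$. Summing \eqref{eq:detour} over the detours proves the last statement.
\end{proof}

\section{Near-Stable Networks}
\label{sec:main}

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1]$, every multicast game has a $(1+\varepsilon,\ \ln(1/\varepsilon)+20)$-NE.
\end{theorem}

We first construct a bounded weight function whose optimal states are nearly stable. We then bound the cost of these states.

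\subsection{A Bounded Potential}

For $g(\ell)=H_\ell$ and $x=1$, Lemma~\ref{lem:push} is exactly \eqref{eq:detour} with $\alpha=1$. For a bounded $g$ no single value of $x$ suffices, and we average over a random one.

\begin{lemma}\label{lem:kernel}
For every $\delta\in(0,1/4]$ there are a weight function $h$ and a random positive integer $\xi$ with the following properties. We have $h(1)=1$, and $h(\ell)-h(\ell-1)\le1/\ell$ and $h(\ell)\le1/\delta$ for all $\ell\ge1$. Furthermore,
\begin{align*}
A(\ell)&:=\E\bigl[h(\ell+\xi)-h(\ell)\bigr]\le\frac{1}{(1-\delta)(\ell+1)} &&\text{for all integers }\ell\ge0,\\
B(\ell)&:=\E\bigl[h(\ell)-h(|\ell-\xi|)\bigr]\ge\frac{1-2\delta}{\ell} &&\text{for all integers }\ell\ge1.
\end{align*}
\end{lemma}

\begin{proof}
Let $m_0=1$, and for $i,j\ge1$ let
\[
a_i=\frac1i\prod_{t=1}^{i-1}\Bigl(1-\frac\delta t\Bigr),\qquad
m_j=\frac\delta j\prod_{t=1}^{j-1}\Bigl(1+\frac\delta t\Bigr).
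\]
These sequences satisfy
\begin{equation}\label{eq:rec}
(i+1)a_{i+1}=(i-\delta)a_i\quad(i\ge1),\qquad (j+1)m_{j+1}=(j+\delta)m_j\quad(j\ge0).
\end{equation}
Both are therefore positive and decreasing. Set $h(\ell)=a_1+\dots+a_\ell$. This is a weight function with $a_1=1$ and $a_\ell\le1/\ell$. By \eqref{eq:rec} we have $\delta a_i=ia_i-(i+1)a_{i+1}$, and summing gives $h(\ell)\le1/\delta$.

Since $m_j\le(\delta/j)e^{\delta H_j}$ tends to $0$, we can define $\xi$ by $\Pr[\xi>j]=m_j$ for $j\ge0$. This is the Sibuya distribution~\cite{Sibuya}. Move from $\ell$ to $\ell+\xi$, or to $\ell-\xi$, in unit steps. Step $j+1$ takes place with probability $m_j$. Hence
\begin{equation}\label{eq:AB}
A(\ell)=\sum_{j\ge0}m_ja_{\ell+1+j},\qquad
B(\ell)=\sum_{j=0}^{\ell-1}m_ja_{\ell-j}-\sum_{i\ge1}m_{\ell-1+i}\,a_i .
\end{equation}
The last sum accounts for the steps beyond $0$. All series converge because $h$ is bounded.

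The two infinite sums are cases of Gauss's hypergeometric summation, and we evaluate them by telescoping. Let $T(j,i)=jm_j\cdot ia_i$. By \eqref{eq:rec},
\[
T(j+1,i+1)-T(j,i)=\delta\,(i-j-\delta)\,m_ja_i .
\]
If $i$ and $j$ tend to infinity with $i-j$ fixed, then $T(j,i)$ tends to $\delta\kappa$, where
\[
\kappa=\prod_{t\ge1}\Bigl(1-\frac{\delta^2}{t^2}\Bigr)\in[\,1-2\delta^2,\ 1\,].
\]
We sum along the diagonal that starts at $(j,i)=(0,\ell+1)$, where $T=0$. This gives
\[
A(\ell)=\frac{\kappa}{\ell+1-\delta}\le\frac1{(1-\delta)(\ell+1)} .
\]
For $\ell\ge1$ we sum along the diagonal that starts at $(j,i)=(\ell,1)$, where $T=\ell m_\ell$. This gives
\[
\sum_{i\ge1}m_{\ell-1+i}\,a_i=\frac{\ell m_\ell-\delta\kappa}{\delta(\ell-1+\delta)} .
\]

For the finite sum in \eqref{eq:AB} we use the binomial series
\[
\sum_{j\ge0}m_jz^j=(1-z)^{-\delta},\qquad \sum_{i\ge1}a_iz^i=\frac{1-(1-z)^\delta}{\delta}.
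\]
Their product is $((1-z)^{-\delta}-1)/\delta$, so the finite sum equals $m_\ell/\delta$. With $p_\ell=\ell m_\ell/\delta$ we obtain
\[
\ell\,B(\ell)=\frac{\ell\kappa-(1-\delta)p_\ell}{\ell-1+\delta}.
\]
We have $p_1=1$, and \eqref{eq:rec} gives $p_{\ell+1}-p_\ell=m_\ell\le\delta$. Thus $p_\ell\le1+\delta(\ell-1)$, and the numerator is at least
\[
(\kappa-1+\delta)+(\ell-1)(\kappa-\delta+\delta^2)\ \ge\ \delta(1-2\delta)+(\ell-1)(1-2\delta).
\]
Hence $\ell B(\ell)\ge1-2\delta$, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $h$ be the weight function of Lemma~\ref{lem:kernel}. Every $h$-optimal state is a $\frac1{(1-\delta)(1-2\delta)}$-approximate NE.
\end{proposition}

\begin{proof}
Let $(P,Q)$ be a detour. Apply Lemma~\ref{lem:push} with $x=\xi$ and take expectations. Every edge of $P$ has $n_e\ge1$, so
\[
(1-2\delta)\sum_{e\in P}\frac{c(e)}{n_e}\le\sum_{e\in P}c(e)B(n_e)\le\sum_{e\in Q}c(e)A(n_e)\le\frac1{1-\delta}\sum_{e\in Q}\frac{c(e)}{n_e+1}.
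\]
The claim follows from Lemma~\ref{lem:detours}.
\end{proof}

An $h$-optimal state satisfies $c(s)\le\Phi_h(s)\le\OPT/\delta$. This is already independent of $n$. We now reduce the factor to its logarithm.

\subsection{Social Cost}

The following lemma adapts the argument that Mamageishvili~\cite{Mama} gives for $g(\ell)=H_\ell$. We count the two traversals of a tree edge jointly, which halves the leading constant.

\begin{lemma}\label{lem:cost}
Let $g$ be a weight function with $g(1)=1$ and $g(\ell)-g(\ell-1)\le1/\ell$ for all $\ell\ge1$. Every $g$-optimal state $s$ satisfies $c(s)\le(\ln g(n)+18)\cdot\OPT$.
\end{lemma}

\begin{proof}
Fix an optimum tree and a closed tour from $r$ that traverses each of its edges twice. Order the players by the first visit of the tour to their terminals. Given an integer $b\ge1$, add dummy players with empty paths at the end of the tour until the number of players is a multiple of $b$. Split the order into blocks of $b$ consecutive players.

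In each block pick a uniformly random leader. Every real player of the block walks along the tour to the leader and then follows the path of the leader in $s$. Different blocks use disjoint parts of the tour, so these connections traverse each tree edge at most $2b$ times. Let $N_e$ be the number of leaders whose paths contain $e$. Optimality of $s$ and subadditivity of $g$ give
\[
\Phi_g(s)\le\sum_e c(e)\,g(bN_e)+g(2b)\cdot\OPT .
\]
We have $\E[N_e]=n_e/b$. Thus $\E[g(bN_e)]\le g(n_e)$ by concavity, and $\E[g(bN_e)]\le g(b)\,n_e/b$ by subadditivity. Fix an integer $L\ge1$. We use the second bound for edges with $n_e\le L$ and the first for all other edges. This yields
\begin{equation}\label{eq:block}
\sum_{e:\,n_e\le L}c(e)\Bigl(g(n_e)-\frac{g(b)}{b}\,n_e\Bigr)\le g(2b)\cdot\OPT .
\end{equation}

Let $t=g(L)\ge1$, $\lambda=\lceil4t\rceil\le5t$, and $b=\lambda L$. The bound on the increments of $g$ gives
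\[
g(b)\le t+\ln(5t)\le3t,\qquad g(2b)\le t+\ln(10t).
\]
For $n_e\le L$, concavity implies $n_e\le g(n_e)L/t$. Hence $g(b)\,n_e/b\le\frac3{4t}\,g(n_e)$. Since $(1-\frac3{4t})^{-1}\le1+\frac3t$, inequality \eqref{eq:block} implies
\[
\sum_{e:\,n_e\le L}c(e)g(n_e)\le\Bigl(1+\frac3t\Bigr)\bigl(t+\ln(10t)\bigr)\OPT\le(t+13+4\ln t)\,\OPT .
\]

For real $y\ge1$, let $F(y)$ be the sum of $c(e)g(n_e)$ over all edges with $g(n_e)\le y$. Choosing the largest $L\le n$ with $g(L)\le y$ shows that $F(y)\le(y+13+4\ln y)\OPT$. Comparing $s$ with an optimum state also gives $F(y)\le\Phi_g(s)\le g(n)\OPT$. Every used edge has $g(n_e)\ge1$ and $1/g(n_e)=\int_{g(n_e)}^\infty y^{-2}dy$. Therefore
\[
c(s)=\int_1^\infty\frac{F(y)}{y^2}\,dy
\le\OPT\left(\int_1^{g(n)}\frac{dy}y+\int_1^\infty\frac{13+4\ln y}{y^2}\,dy+\int_{g(n)}^\infty\frac{g(n)}{y^2}\,dy\right).
\]
The three integrals equal $\ln g(n)$, $17$ and $1$.
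\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\varepsilon/6$ in Lemma~\ref{lem:kernel} and let $s$ be $h$-optimal. By Proposition~\ref{prop:stable} it is an $\alpha$-approximate NE with $\alpha\le1/(1-3\delta)\le1+\varepsilon$. By Lemma~\ref{lem:cost} its cost is at most $(\ln(6/\varepsilon)+18)\OPT\le(\ln(1/\varepsilon)+20)\OPT$.
\end{proof}

For $g(\ell)=H_\ell$ every $g$-optimal state is an exact NE. Lemma~\ref{lem:cost} thus also improves the leading constant in the bound of~\cite{Mama}.

\begin{corollary}
The price of stability of multicast games is at most $\ln H_n+18$.
\end{corollary}

\section{Extensions}
\label{sec:ext}

In this section $h$ and $\xi$ are those of Lemma~\ref{lem:kernel} for $\delta=1/4$. We use a stretched version of $h$ for edges of high load and treat the other edges separately. The definitions of $A(y)$ and $B(y)$ make sense for real $y\ge0$. As $\xi$ is an integer, both functions are linear between consecutive integers. Using $B(0)=-A(0)$ and the convexity of $1/y$, we obtain
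\begin{equation}\label{eq:real}
A(y)\le\frac{4/3}{\lfloor y\rfloor+1}\quad(y\ge0),\qquad
B(y)\ge-\frac43\quad(y\ge0),\qquad
B(y)\ge\frac1{2y}\quad(y\ge1).
\end{equation}
In addition, $h\le4$, and the slope of $h$ to the right of $y$ is at most $1/(\lfloor y\rfloor+1)$. For integers $\ell\ge0$ and $X\ge1$ we will use
\begin{equation}\label{eq:floor}
X\bigl(\lfloor\ell/X\rfloor+1\bigr)\ge\max\{\ell+1,X\}.
\end{equation}

\subsection{Near-Optimal Networks}

We now require a cost close to the optimum and ask how much stability remains.

\begin{theorem}\label{thm:nearopt}
For every $\eta\in(0,1]$, every multicast game has a $(\ln(1/\eta)+15,\ 1+\eta)$-NE.
\end{theorem}

\begin{proof}
Let $X=\lceil4/\eta\rceil$, and let $s$ be $g$-optimal for the weight function
\[
g(\ell)=\one[\ell\ge1]+\frac{h(\ell/X)}{X}.
\]
For $\ell\ge1$ we have $1\le g(\ell)\le1+\eta$, so $c(s)\le(1+\eta)\OPT$. Fix a detour $(P,Q)$ and write $q=\sum_{e\in Q}c(e)/(n_e+1)$. Let $L_x$ be the total cost of the edges of $P$ with load exactly $x$.

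We first consider loads below $X$. Apply Lemma~\ref{lem:push} with $1\le x<X$. On the left-hand side, the coefficient of $c(e)$ is at least $1$ if $n_e=x$ and non-negative if $n_e>x$. If $n_e<x$, it is at least $-1/X$, because $n_e$ and $x-n_e$ both lie in $[1,X)$. On the right-hand side, the coefficient is at most $1+1/X$ for an unused edge. For a used edge it is at most $1/(n_e+1)$, by the slope bound and \eqref{eq:floor}. Thus
\[
L_x\le\Bigl(1+\frac1X\Bigr)q+\frac1X\sum_{\ell<x}L_\ell .
\]
By induction $L_x\le(1+1/X)^x\,q\le(1+2x/X)\,q$. Consequently,
\begin{equation}\label{eq:light}
\sum_{x<X}L_x\le2Xq,\qquad \sum_{x<X}\frac{L_x}{x}\le(\ln X+3)\,q .
\end{equation}

For the remaining loads, apply Lemma~\ref{lem:push} with $x=X\xi$ and take expectations. The indicator in $g$ contributes a non-negative amount to the left-hand side. To the right-hand side it contributes the cost of the unused edges of $Q$, which is at most $q$. Hence
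\[
\frac1X\sum_{e\in P}c(e)B(n_e/X)\le q+\frac1X\sum_{e\in Q}c(e)A(n_e/X).
\]
By \eqref{eq:real}, \eqref{eq:floor} and \eqref{eq:light},
\[
\frac12\sum_{e\in P:\,n_e\ge X}\frac{c(e)}{n_e}\le\frac4{3X}\cdot2Xq+q+\frac43\,q=5q .
\]
Together with \eqref{eq:light} this proves \eqref{eq:detour} for $\alpha=\ln X+13$. Since $X\le5/\eta$, Lemma~\ref{lem:detours} completes the proof.
\end{proof}

A single cycle shows that the logarithm and its coefficient cannot be improved.

\begin{proposition}\label{prop:lower}
For every $\alpha\ge1$ there is a multicast game in which every $\alpha$-approximate NE costs at least $\bigl(1+e^{-\alpha}/(4\alpha)\bigr)\OPT$.
\end{proposition}

\begin{proof}
Let $n=\lceil e^{\alpha+1}\rceil\le4e^\alpha$. Take a cycle $r,v_1,\dots,v_n$ with one player at each $v_i$. The edge from $v_n$ to $r$ costs $1+1/\alpha$, and all other edges cost $1$, so $\OPT=n$. If the expensive edge is unused, the player at $v_n$ pays $H_n>\alpha(1+1/\alpha)$ and can deviate to this edge. Hence every $\alpha$-approximate NE uses it. Such a state uses at least $n$ edges and costs at least $n+1/\alpha$.
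\end{proof}

\begin{corollary}
For $\alpha\ge15$, the worst-case ratio between the cost of the cheapest $\alpha$-approximate NE and $\OPT$ lies between $1+e^{-\alpha}/(4\alpha)$ and $1+e^{15-\alpha}$.
\end{corollary}

\subsection{Coalitions}

Exact strong equilibria need not exist under fair sharing~\cite{EFM}, while $H_n$-approximate ones always do~\cite{Albers}. For coalitions of bounded size, as considered in~\cite{AFM}, we obtain guarantees on stability and cost that are independent of $n$. As in the sum-strong equilibria of~\cite{Hoefer}, we bound the improvement in the \emph{total} cost of a coalition. This also excludes deviations that improve every member by a larger factor.

\begin{theorem}\label{thm:coal}
For every integer $k\ge1$, every multicast game has a state $s$ with $c(s)\le3\,\OPT$ and the following property. If a coalition $C$ of at most $k$ players deviates to a state $s'$, then
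\[
\sum_{i\in C}c_i(s)\le58\,H_k\sum_{i\in C}c_i(s').
\]
\end{theorem}

\begin{proof}
Let $s$ be $g$-optimal for the weight function
\[
g(\ell)=H_k\,\one[\ell\ge1]+H_{\min\{\ell,k\}}+h(\ell/k).
\]
For $\ell\ge1$ we have $H_k+1\le g(\ell)\le2H_k+4$, so $c(s)\le3\,\OPT$.

Let $n'_e\le n_e+k$ be the loads in $s'$, and let $N=\sum_{i\in C}c_i(s')$. Call an edge \emph{light} if $n_e\le k$ and \emph{heavy} otherwise. Let $\Lambda$ and $\Theta$ be the total amounts that $C$ pays in $s$ for light and for heavy edges.

We first bound $\Lambda$. Let $o_e$ be the number of players outside $C$ that use $e$, and let $q_e=n'_e-o_e\le k$. From $\Phi_g(s)\le\Phi_g(s')$ we get
\[
\sum_e c(e)\bigl(g(n_e)-g(o_e)\bigr)\le\sum_e c(e)\bigl(g(n'_e)-g(o_e)\bigr).
\]
All terms on the left are non-negative. A light edge has $g(n_e)-g(o_e)\ge(n_e-o_e)/n_e$, so the left-hand side is at least $\Lambda$.

On the right consider an edge with $q_e\ge1$. The indicator contributes only if $o_e=0$, so it contributes at most $H_kq_e/n'_e$. The harmonic term contributes at most $H_kq_e/n'_e$, because $1/(o_e+j)\le q_e/(j\,n'_e)$ for $1\le j\le q_e$. By the slope bound and \eqref{eq:floor}, the last term contributes at most $q_e/\max\{o_e+1,k\}\le2q_e/n'_e$. Hence $\Lambda\le4H_kN$.

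To bound $\Theta$, apply Lemma~\ref{lem:push} to a detour $(P,Q)$ with $x=k\xi$, take expectations, and divide by $k$. By \eqref{eq:real} and \eqref{eq:floor}, the coefficients of $c(e)$ satisfy the following bounds.
\begin{itemize}
\item For a heavy edge of $P$ the coefficient is at least $B(n_e/k)/k\ge1/(2n_e)$.
\item For a light edge of $P$ it is at least $-(H_k-H_{n_e}+\frac43)/k\ge-7/(3n_e)$.
\item For an edge of $Q$ it is at most
\[
\frac{2H_k\one[n_e<k]+A(n_e/k)}{k}\le\frac{2H_k+4/3}{\max\{n_e+1,k\}}\le\frac{7H_k}{n'_e}.
\]
\end{itemize}
Thus
\[
\sum_{e\in P\text{ heavy}}\frac{c(e)}{n_e}\le5\sum_{e\in P\text{ light}}\frac{c(e)}{n_e}+14H_k\sum_{e\in Q}\frac{c(e)}{n'_e}.
\]
For each $i\in C$, sum this over the detours that Lemma~\ref{lem:detours} provides for $s_i'$. Every light edge of $s_i$ is counted at most twice. The heavy edges of $s_i$ that are not covered lie in $s_i'$, and they satisfy $c(e)/n_e\le2c(e)/n'_e$. Summing over $i\in C$ gives $\Theta\le10\Lambda+14H_kN$. Altogether, $\Lambda+\Theta\le58H_kN$.
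\end{proof}

\section{Conclusions and Open Problems}
\label{sec:concl}

In undirected multicast games, fair sharing admits networks of constant cost ratio that are arbitrarily close to stable. For large $\alpha$ we have determined the trade-off between $\alpha$ and $\beta$ up to lower-order terms in the exponent. For $\alpha=1+\varepsilon$ we prove only the upper bound $\ln(1/\varepsilon)+20$. We do not claim that this dependence on $\varepsilon$ is optimal, and it does not yield a constant bound for exact equilibria. We also do not know whether the factor $H_k$ in Theorem~\ref{thm:coal} can be replaced by a constant.

Our proofs use global minimizers of a potential and give no polynomial time algorithm. Computing a $(1+\varepsilon)$-approximate NE efficiently for fixed $\varepsilon$ is a natural next step. Finally, Lemma~\ref{lem:push} relies on the common root, which makes the flows of different players interchangeable. It would be interesting to know whether bounds independent of $n$ hold for players with arbitrary source-sink pairs.

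\begin{thebibliography}{99}

\bibitem{Albers} S.~Albers. On the value of coordination in network design. \emph{SIAM J. Comput.}, 38(6), 2009.

\bibitem{AFM} N.~Andelman, M.~Feldman, and Y.~Mansour. Strong price of anarchy. \emph{Games Econ. Behav.}, 65(2), 2009.

\bibitem{ADKTWR} E.~Anshelevich, A.~Dasgupta, J.~Kleinberg, \'E.~Tardos, T.~Wexler, and T.~Roughgarden. The price of stability for network design with fair cost allocation. \emph{SIAM J. Comput.}, 38(4), 2008.

\bibitem{ADTW} E.~Anshelevich, A.~Dasgupta, \'E.~Tardos, and T.~Wexler. Near-optimal network design with selfish agents. \emph{Theory of Computing}, 4, 2008.

\bibitem{BCFM} V.~Bil\`o, I.~Caragiannis, A.~Fanelli, and G.~Monaco. Improved lower bounds on the price of stability of undirected network design games. \emph{Theory Comput. Syst.}, 52(4), 2013.

\bibitem{BFM} V.~Bil\`o, M.~Flammini, and L.~Moscardelli. The price of stability for undirected broadcast network design with fair cost allocation is constant. In \emph{Proc. FOCS}, 2013.

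\bibitem{CR} H.-L.~Chen and T.~Roughgarden. Network design with weighted players. \emph{Theory Comput. Syst.}, 45(2), 2009.

\bibitem{CKS} G.~Christodoulou, E.~Koutsoupias, and P.~Spirakis. On the performance of approximate equilibria in congestion games. \emph{Algorithmica}, 61(1), 2011.

\bibitem{EFM} A.~Epstein, M.~Feldman, and Y.~Mansour. Strong equilibrium in cost sharing connection games. \emph{Games Econ. Behav.}, 67(1), 2009.

\bibitem{Fiat} A.~Fiat, H.~Kaplan, M.~Levy, S.~Olonetsky, and R.~Shabo. On the price of stability for designing undirected networks with fair cost allocations. In \emph{Proc. ICALP}, 2006.

\bibitem{FHP} R.~Freeman, S.~Haney, and D.~Panigrahi. On the price of stability of undirected multicast games. arXiv:1610.06515, 2016.

\bibitem{Hoefer} M.~Hoefer. Strategic cooperation in cost sharing games. \emph{Int. J. Game Theory}, 42(1), 2013.

\bibitem{KM} Y.~Kawase and K.~Makino. Nash equilibria with minimum potential in undirected broadcast games. \emph{Theoret. Comput. Sci.}, 482, 2013.

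\bibitem{LeeLigett} E.~Lee and K.~Ligett. Improved bounds on the price of stability in network cost sharing games. In \emph{Proc. EC}, 2013.

\bibitem{Li} J.~Li. An $O(\log n/\log\log n)$ upper bound on the price of stability for undirected Shapley network design games. \emph{Inf. Process. Lett.}, 109(15), 2009.

\bibitem{Mama} A.~Mamageishvili. Random group rerouting in network-design games. arXiv:2612.09624, 2026.

\bibitem{Rosenthal} R.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Int. J. Game Theory}, 2, 1973.

\bibitem{Sibuya} M.~Sibuya. Generalized hypergeometric, digamma and trigamma distributions. \emph{Ann. Inst. Statist. Math.}, 31, 1979.

\end{thebibliography}

\end{document}
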